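\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wk}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frb}{\mathfrak{b}}
\DeclareMathOperator{\ICM}{ICM}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\wt}{wt}

\title{Ideal classes of orders of Cohen-Macaulay type 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

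\begin{document}

\begin{abstract}
We classify the fractional ideals whose multiplicator ring is an order of Cohen-Macaulay type $3$, extending Marseglia's classification for type $2$.
Locally and up to duality, the classes other than the order and its trace dual correspond to certain quadratic relations among the generators of the trace dual.
We deduce a closed formula for the number of weak equivalence classes with a given quartic multiplicator ring.
Finally, we show that from type $4$ onwards the type no longer bounds the number of generators of such ideals.
\end{abstract}

\maketitle

\section{Introduction}
The ideal classes of an order describe conjugacy classes of integral matrices and, in many isogeny classes, abelian varieties over finite fields.
They are sorted by their multiplicator rings.
So the basic problem is to describe, for an order $S$, the set $\ICM_S(S)$ of isomorphism classes of fractional ideals $I$ with $(I:I)=S$.

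The difficulty of this problem depends on the Cohen-Macaulay type of $S$.
In type $1$ all such ideals are invertible.
In type $2$, Marseglia \cite[Main Theorem 3]{Mar24} proved that each of them is locally isomorphic to $S$ or to the trace dual $S^t$.
This covers all cubic orders, and it is an ingredient of the recent work of Cho, Hong and Lee \cite{CHL} and of Deng and Espinosa \cite{DE} in degree $3$.
For higher type there is a recursive algorithm \cite{Mar25}, and there is a count of the monomial ideals of numerical semigroup rings of type $3$ \cite{CKLOS}.
We know of no earlier classification in type $3$, even for quartic orders.
In this paper we give one.

Here is an outline of the results; the notation is explained in Section~\ref{sec:prelim}.
Let $Z$ be a Dedekind domain with field of fractions $Q$, and let $S$ be an order in an \'etale $Q$-algebra $K$.
Let $R$ be the completion of $S$ at a prime $\p$, with residue field $k$, and put $\omega=R^t$.
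The module of quadratic relations of $\omega$ is
\[ \Theta(R)=\ker\left(\Sym^2_R\omega\longrightarrow \omega^2\right). \]
It has finite length.
If the type of $R$ is $3$, then each $\theta\in\Theta(R)$ reduces to a ternary quadratic form $\bar\theta$ over $k$.
We define the \emph{weight} of such a form $f$ by
\[ \wt(f)=\begin{cases}
1 & \text{if $f$ defines a smooth conic with a $k$-point,}\\
2 & \text{if $f$ is a product of two independent linear forms over $k$,}\\
0 & \text{otherwise.}
\end{cases}\]

The classification is proved in Section~\ref{sec:type3}.
It has no restriction on the residue field or its characteristic.
See Theorem~\ref{thm:type3} and Corollary~\ref{cor:global} for the full statements.

\begin{mainthm}\label{main1}
Assume that $\type_\p(S)=3$. Let $I$ be a fractional $R$-ideal with $(I:I)=R$ which is isomorphic neither to $R$ nor to $\omega$. Then:
\begin{itemize}
\item We have $I=Rx+Ry$ and $I^t=Ru+Rv$ for some $x,y,u,v$. The element
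\[ \theta_I=(xu)\cdot(yv)-(xv)\cdot(yu)\in\Theta(R) \]
depends, up to a unit, only on the class of $I$.
\item The map $I\mapsto R\theta_I$ is a bijection from the classes of such ideals, modulo $I\leftrightarrow I^t$, to the cyclic submodules $R\theta\subseteq\Theta(R)$ with $\wt(\bar\theta)>0$.
\item We have $I\simeq I^t$ if and only if $\wt(\bar\theta_I)=1$.
\end{itemize}
In particular, $|\ICM_R(R)|=2+\sum_{R\theta\subseteq\Theta(R)}\wt(\bar\theta)$.
\end{mainthm}

Quartic orders have type at most $3$, and in Section~\ref{sec:quartic} we compute $\Theta(R)$ for them.
The answer involves two invariants from Bhargava's parametrization of quartic rings \cite{Bha}.
For a prime $p$ of $Z$, let $n_p$ be the exponent of $p$ in the content of $S$.
The quadratic relations among the trace zero elements of $S^t$ give a pencil of conics over $Z/p$, and we let $\kappa_p$ be the sum of the weights of its members.
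See Theorem~\ref{thm:quartic} and Corollary~\ref{cor:quartic}.

\begin{mainthm}\label{main2}
Assume that $\dim_Q K=4$ and that the residue fields of $Z$ are finite. Let $N$ be the number of primes of $S$ of type $2$. Then
\[ |\ICM_S(S)|=|\Pic(S)|\cdot 2^N\cdot\prod_{p\,:\,n_p>0}\left(2+|Z/p|^{\,n_p-1}\kappa_p\right). \]
\end{mainthm}

In Section~\ref{sec:higher} we consider arbitrary type.
We do not classify the ideal classes there.
We show instead that both extremes occur, and that the description by generators in Main Theorem~\ref{main1} has no analogue in any type $r\geq4$.
See Proposition~\ref{prop:two}, Example~\ref{ex:two} and Theorem~\ref{thm:wild}.

\begin{mainthm}\label{main3}
Let $r\geq 2$ be an integer.
\begin{itemize}
\item If $R$ has type $r$ and $\omega^2$ needs $\binom{r+1}{2}$ generators, then $\ICM_R(R)$ consists of the classes of $R$ and $\omega$. Such orders exist for every $r$.
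\item If $r\geq 4$, then for every $n$ there are an order $S$ of type $r$ and a fractional ideal $I$ with $(I:I)=S$ that needs at least $n$ generators locally.
\end{itemize}
\end{mainthm}

Finally, in Section~\ref{sec:comparison} we compare these results with earlier work in commutative algebra and say which ideas come from there.

\section{Preliminaries}\label{sec:prelim}
\subsection{Orders and fractional ideals}
We use the terminology of \cite{Mar24}.
Orders and fractional ideals are full $Z$-lattices in $K$, and the primes of an order are its maximal ideals.
We write $I^t=\{a\in K:\Tr(aI)\subseteq Z\}$.
The type of $S$ at $\p$ is $\type_\p(S)=\dim_{S/\p}S^t/\p S^t$, and $\type(S)$ is the maximum of these numbers.
Two fractional ideals are \emph{weakly equivalent} if they are isomorphic locally at every prime.
The set of weak equivalence classes with multiplicator ring $S$ is denoted by $\Wk_S(S)$.

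\subsection{Completions}
Throughout, $R$ denotes an order over a complete discrete valuation ring $A$ with uniformizer $\pi$, in an \'etale algebra $L$, and $\omega=R^t$.
Unless stated otherwise $R$ is local, with maximal ideal $\frm$ and residue field $k$.
The main example is $R=\hat S_\p$ over $A=\hat Z_p$, where $p=\p\cap Z$.
We put $g_R(I)=\dim_k I/\frm I$, so that $g_R(\omega)$ is the type of $R$.

Following \cite{BV}, a fractional $R$-ideal $I$ is \emph{closed} if $(I:I)=R$.
We call it \emph{exceptional} if it is closed and isomorphic neither to $R$ nor to $\omega$.

\begin{lemma}\label{lem:basic}
Let $I$ and $J$ be fractional $R$-ideals.
\begin{enumerate}[(i)]
\item $I$ is closed if and only if $II^t=\omega$. It is closed (resp.\ exceptional) if and only if $I^t$ is.
\item If $IJ=\omega$, then $I$ is closed and $J\subseteq I^t$.
\item If $J\subseteq I$, then the $R$-modules $I/J$ and $J^t/I^t$ have the same length.
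\item Every element of $I/\frm I$ lifts to $I\cap L^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $II^t=(I:I)^t$ and $(I^t)^t=I$; see \cite[Lemma 2.4]{Mar24}.
For (ii), note that $(I:I)\subseteq(\omega:\omega)=R$ and $J\subseteq(\omega:I)=I^t$.
Part (iii) holds because duality is an inclusion-reversing bijection on fractional ideals.
For (iv), take any lift $x$ and any $x_0\in I\cap L^\times$. Then $x+ax_0\in L^\times$ for all but finitely many $a\in\pi A$.
\end{proof}

\begin{lemma}\label{lem:locglob}
Completion induces a bijection
\[ \Wk_S(S)\longrightarrow\prod_\p\ICM_{\hat S_\p}(\hat S_\p). \]
The factor at $\p$ has one element if $\type_\p(S)=1$, and two if $\type_\p(S)=2$.
The group $\Pic(S)$ acts freely on $\ICM_S(S)$ with quotient $\Wk_S(S)$.
\end{lemma}
\begin{proof}
The last two assertions are \cite[Proposition 3.4, Theorem 6.2, Proposition 5.1]{Mar24}.
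The first is also known, compare \cite[Section 4]{Mar25}.
The map is injective because isomorphism of localizations can be tested on completions.
For surjectivity, represent a given class at each of the finitely many primes of type $>1$ by an ideal inside $\hat S_\p$, and intersect the preimages of these ideals in $S$.
\end{proof}

\subsection{The multiplication pairing}
For a closed ideal $I$ put
\[ U=I/\frm I,\qquad V=I^t/\frm I^t,\qquad W=\omega/\frm\omega. \]
Multiplication gives a bilinear map $U\times V\to W$ whose image spans $W$.
We use the same letter for an element and for its class.
The next lemma is contained in the proof of \cite[Theorem 6.2]{Mar24}; we include the argument.

\begin{lemma}\label{lem:pairing}
Let $I$ be exceptional. Then $xV\neq W$ for every $x\in U$, and $\dim_k xV\geq2$ for some $x\in U$.
\end{lemma}
\begin{proof}
If $xV=W$, then $xI^t=\omega$ by Nakayama's lemma. So $x\in L^\times$ and $I=xR$, which is excluded.
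In the same way $Uv=W$ would give $I\simeq\omega$.

Suppose that $\dim_k xV\leq 1$ for all $x$.
Then there are $x_1,\dots,x_r\in U$, a basis $w_1,\dots,w_r$ of $W$ and non-zero linear forms $\lambda_i$ on $V$ such that $x_iv=\lambda_i(v)w_i$.
Since $\dim_k(x_1+x_i)V\leq1$, each $\lambda_i$ is proportional to $\lambda_1$.
Hence $Uv=W$ whenever $\lambda_1(v)\neq0$, a contradiction.
\end{proof}

\subsection{Determinants of linear forms}
We write a dot for the product in a symmetric algebra.
The following version of Hensel's lemma will be used twice.

\begin{lemma}\label{lem:hensel}
Let $F$ be a free $R$-module of finite rank and $N\subseteq\frm F$ a submodule.
Let $M$ be a $2\times2$ matrix whose entries lie in $F$ and generate it.
Let $\Phi\in\Sym^2_RF$ satisfy $\Phi-\det M\in N\cdot F$.
Then $\Phi=\det(M+E)$ for a matrix $E$ with entries in $N$.
\end{lemma}
\begin{proof}
Write $M=(m_{ij})$ and assume that $\Phi-\det M\in(\frm^sN)\cdot F$ for some $s\geq0$.
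As the $m_{ij}$ generate $F$, there are $e_{ij}\in\frm^sN$ with
\[ \Phi-\det M=m_{22}\cdot e_{11}-m_{21}\cdot e_{12}-m_{12}\cdot e_{21}+m_{11}\cdot e_{22}. \]
Put $M'=M+(e_{ij})$.
Then $\Phi-\det M'=-\det(e_{ij})$ lies in $(\frm^{s+1}N)\cdot F$, because $N\subseteq\frm F$.
The entries of $M'$ still generate $F$.
So we can iterate, and the corrections have a sum because $N$ is complete.
\end{proof}

\begin{lemma}\label{lem:conic}
Let $W$ have dimension $3$ over $k$ and let $f\in\Sym^2_kW$.
Then $\wt(f)>0$ if and only if $f=X_1X_3-\varepsilon X_2^2$ for some basis $X_1,X_2,X_3$ of $W$ and some $\varepsilon\in k$.
In this case $\wt(f)=1$ if $\varepsilon\neq0$, and $\wt(f)=2$ if $\varepsilon=0$.
\end{lemma}
\begin{proof}
If $\wt(f)>0$, the conic has a smooth $k$-point.
Choose coordinates in which this point is $(0:0:1)$ and the tangent line is $X_1=0$.
Then $f=X_1(aX_1+bX_2+cX_3)-\varepsilon X_2^2$ with $c\neq0$, and we take the bracket as the new third coordinate.
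Conversely, $X_1X_3-\varepsilon X_2^2$ vanishes at $(0:0:1)$, and for $\varepsilon\neq0$ it is smooth in every characteristic.
\end{proof}

\section{Orders with CM type 3}\label{sec:type3}
In this section $R$ has type $3$.
We start with a normal form for exceptional ideals.

\begin{prop}\label{prop:normal}
Let $I$ be exceptional. Then $g_R(I)=g_R(I^t)=2$.
More precisely, there are generators $x,y$ of $I$, generators $u,v$ of $I^t$ and an element $\delta\in R$ such that
\[ x\in L^\times,\qquad \omega=Rxu+Rxv+Ryv,\qquad yu=\delta xv. \]
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:pairing} and~\ref{lem:basic}(iv) there is $x\in I\cap L^\times$ with $\dim_kxV=2$.
Pick $y\in I$ and $v\in I^t$ whose product does not reduce into $xV$.
Then $\omega=xI^t+Ryv$.

The ideal $\mathfrak a=\{a\in R:ay\in Rx\}$ annihilates the cyclic module $\omega/xI^t$.
Writing $\ell$ for the length over $R$, we get
\[ \ell(\omega/xI^t)\leq\ell(R/\mathfrak a)=\ell\bigl((Rx+Ry)/Rx\bigr)\leq\ell(I/Rx). \]
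The two ends are equal by Lemma~\ref{lem:basic}(iii), since $(Rx)^t=x^{-1}\omega$.
Hence $I=Rx+Ry$.
As $I$ is not principal, $g_R(I)=2$.
The same argument applied to $I^t$ gives $g_R(I^t)=2$.

Complete $v$ to a pair of generators $u,v$ of $I^t$.
Then $xu,xv,yv$ generate $\omega$, so $yu=a\,xu+b\,xv+c\,yv$ with $a,b,c\in R$.
This can be rewritten as $(y-ax)(u-cv)=(b+ac)\,xv$.
We conclude by replacing $y$ with $y-ax$ and $u$ with $u-cv$.
\end{proof}

\begin{df}\label{def:theta}
Let $I$ be exceptional, and let $x,y$ and $u,v$ be any pairs of generators of $I$ and $I^t$. We put
\[ \theta_I=\det\begin{pmatrix}xu&xv\\ yu&yv\end{pmatrix}\in\Sym^2_R\omega. \]
\end{df}

The image of $\theta_I$ in $L$ is zero, so $\theta_I\in\Theta(R)$.
A change of generators multiplies the matrix on the left and on the right by elements of $\mathrm{GL}_2(R)$.
For $\alpha\in L^\times$ we have $(\alpha I)^t=\alpha^{-1}I^t$, so $\alpha I$ gives the same matrix.
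Passing to $I^t$ transposes it.
Therefore the submodule $R\theta_I$ depends only on the class of $I$, and $R\theta_{I^t}=R\theta_I$.

For $\theta\in\Theta(R)$ we denote by $\bar\theta$ its image in $(\Sym^2_R\omega)\otimes_Rk=\Sym^2_kW$.
Its weight depends only on $R\theta$.

\begin{thm}\label{thm:type3}
Let $R$ have type $3$.
The map $I\mapsto R\theta_I$ sends the classes of exceptional ideals onto the set of cyclic submodules $R\theta\subseteq\Theta(R)$ with $\wt(\bar\theta)>0$.
The fibre over $R\theta_I$ consists of the classes of $I$ and $I^t$, and it has exactly $\wt(\bar\theta_I)$ elements.
\end{thm}
\begin{proof}
Fix a surjection $F=R^3\to\omega$, with kernel $N$.
Then $N\subseteq\frm F$, and $\Sym^2_R\omega=\Sym^2_RF/N\cdot F$.

\emph{Step 1: weight and self-duality.}
Choose generators as in Proposition~\ref{prop:normal}.
In the basis $X_1=xu$, $X_2=xv$, $X_3=yv$ of $W$ we have $\bar\theta_I=X_1X_3-\bar\delta X_2^2$.
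So $\wt(\bar\theta_I)>0$.
If the weight is $1$, then $\delta$ is a unit and $(u/x)I=Ru+R\delta v=I^t$, so $I\simeq I^t$.
Conversely, if $I^t=\alpha I$, we may compute $\theta_I$ with $u=\alpha x$ and $v=\alpha y$.
The matrix is then symmetric, and its three entries $xu,xv,yv$ form a basis of $W$.
So the weight is $1$ by Lemma~\ref{lem:conic}.

\emph{Step 2: surjectivity.}
Let $\theta\in\Theta(R)$ have $\wt(\bar\theta)>0$, and lift it to $\Phi\in\Sym^2_RF$.
By Lemma~\ref{lem:conic} there are a basis $X_1,X_2,X_3$ of $F$ and $\varepsilon\in R$ such that
\[ \Phi\equiv\det\begin{pmatrix}X_1&X_2\\ \varepsilon X_2&X_3\end{pmatrix}\pmod{(\frm F)\cdot F}. \]
Lemma~\ref{lem:hensel}, applied to the submodule $\frm F$, gives a matrix $M$ with $\det M=\Phi$ whose entries generate $F$.

Consider the image of $M$ under $F\to\omega\subseteq L$.
Its determinant in $L$ is zero because $\theta\in\Theta(R)$, and its entries generate $\omega$.
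So it has rank one over each field factor of $L$.
Hence it equals $\left(\begin{smallmatrix}xu&xv\\ yu&yv\end{smallmatrix}\right)$ for some $x,y,u,v\in L$.

Put $I=Rx+Ry$ and $J=Ru+Rv$.
Then $IJ=\omega$.
Thus $I$ and $J$ are fractional ideals, $I$ is closed and $J\subseteq I^t$.
Since $g_R(\omega)=3$, the ideal $I$ is not isomorphic to $\omega$; and it is not principal, as otherwise $\omega\simeq J$.
So $I$ is exceptional and $\dim_kU=\dim_kV=2$.
Now $Uu+Uv=W$ has dimension $3$, so $u$ and $v$ are independent in $V$.
Therefore $J=I^t$ and $\theta_I=\theta$.

\emph{Step 3: the fibres.}
Let $I$ and $I'$ be exceptional with $R\theta_I=R\theta_{I'}$.
Choose $x',y',u',v',\delta'$ for $I'$ as in Proposition~\ref{prop:normal}.
Lift $x'u',x'v',y'v'$ to a basis $X_1,X_2,X_3$ of $F$.
Then $\Phi=X_1\cdot X_3-\delta'X_2\cdot X_2$ lifts $\theta_{I'}$.

Choose generators $x,y$ of $I$ and $u,v$ of $I^t$, scaled so that $\theta_I=\theta_{I'}$.
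Lift the matrix of their products to a matrix $M=(m_{ij})$ with entries in $F$.
These entries generate $F$, and $\Phi-\det M\in N\cdot F$.
By Lemma~\ref{lem:hensel} we can choose the lift so that $\det M=\Phi$.

Let $\xi:F\to R$ be the linear form with $\xi(X_1)=\xi(X_2)=0$ and $\xi(X_3)=1$.
The matrix $\xi(M)$ has determinant $\xi(\Phi)=0$, and one of its entries is a unit.
We apply row and column operations over $R$, which amounts to changing the generators of $I$ and $I^t$.
In this way we arrange that
\[ \xi(M)=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad \det M\in R^\times\Phi. \]
It follows that $\ker\xi=RX_1\oplus RX_2$ is generated by $m_{11},m_{12},m_{21}$.

If $m_{11}$ were in $\frm F$, then modulo $\frm$ the form $\Phi$ would be a multiple of $m_{12}\cdot m_{21}$, which does not involve $X_3$.
This is false.
So $\ker\xi$ is generated either by $m_{11},m_{12}$ or by $m_{11},m_{21}$.
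Taking images in $\omega$, we find
\[ x'(I')^t=xI^t\qquad\text{or}\qquad x'(I')^t=uI. \]
Since $x'\in L^\times$, the element $x$, respectively $u$, lies in $L^\times$.
Hence $I'\simeq I$ or $I'\simeq I^t$.
The size of the fibre now follows from Step~1.
\end{proof}

Step~2 also constructs a representative of each class.
This proves Main Theorem~\ref{main1}, and we can pass to the global count.

\begin{cor}\label{cor:global}
Let $S$ be an order with $\type(S)\leq3$, and let $N$ be the number of its primes of type $2$. Then
\[ |\Wk_S(S)|=2^N\prod_{\type_\p(S)=3}\Bigl(2+\sum_{\hat S_\p\theta\,\subseteq\,\Theta(\hat S_\p)}\wt(\bar\theta)\Bigr), \]
where the sums run over cyclic submodules, and $|\ICM_S(S)|=|\Pic(S)|\cdot|\Wk_S(S)|$.
\end{cor}
\begin{proof}
Combine Lemma~\ref{lem:locglob} and Theorem~\ref{thm:type3}, noting that $R\not\simeq\omega$ in type $3$.
\end{proof}

\section{Quartic orders}\label{sec:quartic}
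In this section $R$ is an $A$-order of rank $4$, not assumed to be local.
Let $n(R)$ be the largest integer $n\geq0$ such that $R=A+\pi^nR_0$ for an order $R_0$.
This is the valuation of the content of $R$ in the sense of \cite{Bha}.

Let $E\subseteq\omega$ be the submodule of elements of trace zero.
The trace form identifies $E$ with the $A$-dual of $R/A$, and hence $\Sym^2_AE$ with the quadratic forms on $R/A$.
Put
\[ P=\ker\left(\Sym^2_AE\longrightarrow L\right). \]
Over an algebraic closure, $E$ becomes the hyperplane of vectors with sum zero in a product of four fields, and the products of such vectors span the whole algebra.
So $P$ is a direct summand of rank $2$ of $\Sym^2_AE$.
Its reduction $P/\pi P$ is a pencil of conics over $A/\pi$.
When $A/\pi$ is finite we set
\[ \kappa(R)=\sum_{f}\wt(f), \]
where $f$ runs over the non-zero elements of $P/\pi P$ up to scalars.

Fix a basis $1,\alpha_1,\alpha_2,\alpha_3$ of $R$.
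For $x=\sum x_i\alpha_i$ and $y=\sum y_i\alpha_i$, let
\[ \Delta(x,y)=\det(x,y,xy) \]
be the determinant taken in $R/A$.
It is a polynomial which is quadratic in the $x_i$ and in the $y_i$.
It does not change if we add elements of $A$ to the $\alpha_i$.
The next lemma is essentially in \cite{Bha}. We prove it because our base ring is different.

\begin{lemma}\label{lem:content}
The minimal valuation of the coefficients of $\Delta$ is $n(R)$.
\end{lemma}
\begin{proof}
If $R=A+\pi^nR_0$, we can take $\alpha_i=\pi^n\beta_i$ for a basis $1,\beta_1,\beta_2,\beta_3$ of $R_0$.
Then $\Delta=\pi^n\Delta_0$, where $\Delta_0$ is the polynomial attached to $R_0$.
So it suffices to show that $\Delta\equiv0\pmod\pi$ implies $n(R)\geq1$.

Write $\alpha_i\alpha_j=c_{ij}^0+\sum_{l\geq1}c_{ij}^l\alpha_l$. We have
\[ \Delta(\alpha_1,y)=y_2\sum_jc_{1j}^3y_j-y_3\sum_jc_{1j}^2y_j, \]
and similarly for $\alpha_2$ and $\alpha_3$.
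Therefore $c_{ij}^l\equiv0$ for $l\notin\{0,i,j\}$, and the class of $c_{ij}^j$ is the same for both $j\neq i$.
After subtracting a constant from each $\alpha_i$, we have $c_{ij}^j\equiv0$ for $j\neq i$.
Now
\[ \Delta\equiv\sum c_{ii}^i\,x_iy_i(x_jy_l-x_ly_j), \]
summed over the cyclic permutations $(i,j,l)$ of $(1,2,3)$.
So $c_{ii}^i\equiv0$ as well.

Finally, take $l\neq i$ and compare the coefficients of $\alpha_l$ in $(\alpha_i\alpha_j)\alpha_l=\alpha_i(\alpha_j\alpha_l)$.
This gives $c_{ij}^0\in\pi^2A$.
Hence $1$ and the $\alpha_i/\pi$ span an order.
\end{proof}

\begin{lemma}\label{lem:quartictype}
If $n(R)\geq1$, then $R$ is local of type $3$ with residue field $A/\pi$.
If $n(R)=0$, then all primes of $R$ have type at most $2$.
\end{lemma}
\begin{proof}
We use that at a non-invertible prime $\p$ the type is $\dim_{R/\p}(\p:\p)/\p-1$, and at an invertible prime it is $1$; see \cite[Propositions 3.3 and 3.5]{Mar24}.

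If $R=A+\pi R'$, then $\frm=\pi R'$ is the only prime of $R$, its residue field is $A/\pi$, and $(\frm:\frm)=R'\neq R$.
So the type is $3$.

Conversely, let $\p$ have type at least $3$ and put $R'=(\p:\p)$.
Then $R'/\p$ has dimension at least $4$ over $R/\p$, and it is a quotient of $R'/\pi R'$, which has dimension $4$ over $A/\pi$.
Thus $\p=\pi R'$ and $R/\p=A/\pi$, that is, $R=A+\pi R'$.
\end{proof}

\begin{thm}\label{thm:quartic}
Assume that $n=n(R)\geq1$.
Then the natural map $\varphi:\Sym^2_AE\to\Sym^2_R\omega$ is surjective with kernel $\pi^nP$.
It induces an isomorphism $P/\pi^nP\simeq\Theta(R)$, and the $A$-submodules of $\Theta(R)$ are $R$-submodules.
If $A/\pi$ has $q$ elements, then
\[ |\ICM_R(R)|=2+q^{\,n-1}\kappa(R). \]
\end{thm}
\begin{proof}
Take $\alpha_i=\pi^n\beta_i$ as in Lemma~\ref{lem:content}, so that all $c_{ij}^l$ lie in $\pi^nA$.
Let $e_0,\dots,e_3$ be the basis of $\omega$ dual to $1,\alpha_1,\alpha_2,\alpha_3$.
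Then $e_1,e_2,e_3$ is a basis of $E$, and
\begin{equation}\label{eq:action}
\alpha_ie_j\in\delta_{ij}e_0+\pi^nE\qquad(1\leq i\leq3,\ 0\leq j\leq3),
\end{equation}
where $\delta_{ij}$ is the Kronecker symbol.
In particular $E$ generates $\omega$ over $R$, and $E/\pi E=W$ by Lemma~\ref{lem:quartictype}.

\emph{Surjectivity.}
We have $\Sym^2_A\omega=(e_0\cdot\omega)\oplus\Sym^2_AE$.
The module $\Sym^2_R\omega$ is its quotient by the $A$-span $G$ of the elements
\[ \gamma_{ijl}=(\alpha_ie_j)\cdot e_l-e_j\cdot(\alpha_ie_l). \]
By \eqref{eq:action}, $G\subseteq(e_0\cdot\omega)\oplus\pi^n\Sym^2_AE$.
For $i\neq l$ we also have $\gamma_{iil}\equiv e_0\cdot e_l$ modulo $\pi$.
By Nakayama's lemma, $G$ projects onto $e_0\cdot\omega$. Hence
\begin{equation}\label{eq:e0}
e_0\cdot\omega\subseteq G+\pi^n\Sym^2_AE,
\end{equation}
and $\varphi$ is surjective.

\emph{The kernel.}
The kernel of $\varphi$ is $G\cap\Sym^2_AE$.
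It is contained in $\pi^n\Sym^2_AE$ and in $P$, hence in $\pi^nP$.

For the other inclusion, let $x\in R$ be part of a basis $x,x',x''$ of $R/A$.
Let $a,b\in E$ be the members of the dual basis corresponding to $x',x''$.
Then $xa$ and $xb$ have trace zero, so $a\cdot(xb)-b\cdot(xa)$ belongs to $\ker\varphi$.
As a quadratic form on $R/A$, this element is
\[ y\longmapsto\Tr(ay)\Tr(bxy)-\Tr(by)\Tr(axy), \]
which is $\Delta(x,y)$ up to a unit.
Write $\Delta=\sum_\mu x^\mu\Delta_\mu(y)$, where $x^\mu$ runs over the six quadratic monomials.
Taking $x=\alpha_i$ and $x=\alpha_i+\alpha_j$, we see that every $\Delta_\mu$ lies in $\ker\varphi$.
So the six forms $\pi^{-n}\Delta_\mu$ lie in $P$.

The identity $\Delta(x,y)=-\Delta(y,x)$ holds over $\Z$ with the $c_{ij}^l=c_{ji}^l$ as indeterminates.
Therefore the $6\times6$ coefficient matrix of $\pi^{-n}\Delta$ is alternating.
It is non-zero modulo $\pi$ by Lemma~\ref{lem:content}, so its reduction has rank at least $2$.
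Thus the forms $\pi^{-n}\Delta_\mu$ generate $P$, and $\ker\varphi=\pi^nP$.

\emph{The count.}
It follows that $\Theta(R)=\varphi(P)\simeq P/\pi^nP$.
By \eqref{eq:action} and \eqref{eq:e0},
\[ \alpha_i\Theta(R)\subseteq\Theta(R)\cap\varphi(\pi^n\Sym^2_AE)=\varphi(\pi^nP)=0. \]
So $R$ acts on $\Theta(R)$ through $A$.
The map $\theta\mapsto\bar\theta$ is the reduction $P/\pi^nP\to P/\pi P$.
Hence the cyclic submodules $R\theta$ with $\bar\theta\neq0$ are the points of the projective line over $A/\pi^n$.
Exactly $q^{n-1}$ of them lie above each member of the pencil, and Theorem~\ref{thm:type3} gives the formula.
\end{proof}

For a quartic order $S$ over $Z$, put $n_p=n(S\otimes_Z\hat Z_p)$ and $\kappa_p=\kappa(S\otimes_Z\hat Z_p)$.
Lemma~\ref{lem:locglob}, Lemma~\ref{lem:quartictype} and Theorem~\ref{thm:quartic} give the following statement, and with it Main Theorem~\ref{main2}.

\begin{cor}\label{cor:quartic}
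Let $S$ be a quartic order with $N$ primes of type $2$, and assume that the residue fields of $Z$ are finite. Then
\[ |\Wk_S(S)|=2^N\prod_{p\,:\,n_p>0}\left(2+|Z/p|^{\,n_p-1}\kappa_p\right). \]
\end{cor}

\begin{remark}
Let $f\in\Z[X]$ be monic and squarefree of degree $4$.
The conjugacy classes of integral matrices with characteristic polynomial $f$ correspond to the ideal classes of $\Z[X]/(f)$, by \cite[Corollary 8.2]{Mar20}.
Their number is therefore the sum of the expression in Main Theorem~\ref{main2} over the overorders $S$ of $\Z[X]/(f)$.
No enumeration of non-invertible ideals is needed.
\end{remark}

\begin{example}\label{ex:unram}
Let $R=A+\pi^nR_0$ with $n\geq1$, where $R_0$ is \'etale over $A$ and $|A/\pi|=q$.
Then $n(R)=n$, and $P$ is the same for $R$ and $R_0$ up to scaling.
The pencil consists of the conics through four geometric points of the plane, no three collinear, which Frobenius permutes according to the splitting type of $R_0$.
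The singular members correspond to the three partitions of these points into two pairs.
Such a member is rational if Frobenius fixes the partition, and it has weight $2$ if Frobenius fixes both pairs.
Every smooth member has weight $1$, since the field is finite.
We obtain the following values.
\[
\begin{array}{c|ccccc}
\text{splitting type}&(1,1,1,1)&(1,1,2)&(1,3)&(2,2)&(4)\\ \hline
\kappa(R)&q+4&q+2&q+1&q&q
\end{array}
\]
In particular, in type $3$ the number of local classes is unbounded even for a fixed residue field.
\end{example}

\begin{example}
Let $S=\Z+m\,\Z[\sqrt2,\sqrt3]$ with $m\geq1$.
The ring $\Z[\sqrt2,\sqrt3]$ is a complete intersection, so $S$ has no prime of type $2$, and $n_p$ is the exponent of $p$ in $m$.
In the coordinates given by $\sqrt2,\sqrt3,\sqrt6$, the module $P$ is spanned by
\[ y_1^2-3y_3^2\qquad\text{and}\qquad y_2^2-2y_3^2. \]
Modulo $2$ all members are squares, so $\kappa_2=0$.
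Modulo $3$ the members are $y_1^2$, $y_2^2+y_3^2$ and two smooth conics, so $\kappa_3=2$.
For $p\geq5$, we have $\kappa_p=p+4$ if $2$ and $3$ are both squares modulo $p$, and $\kappa_p=p$ otherwise.

For $m=2^n$ with $n\geq1$ we get orders of type $3$ with $|\Wk_S(S)|=2$.
So the conclusion of \cite[Theorem 6.2]{Mar24} does not characterize type $2$ among non-Gorenstein orders.
\end{example}

\section{Orders of higher type}\label{sec:higher}
We return to a local order $R$, now of any type $r\geq2$.
One consequence of Theorem~\ref{thm:type3} persists: exceptional ideals force quadratic relations.

\begin{prop}\label{prop:two}
If $g_R(\omega^2)=\binom{r+1}{2}$, then $R$ has no exceptional ideals.
\end{prop}
\begin{proof}
The hypothesis says that $\Sym^2_kW\to\omega^2/\frm\omega^2$ is injective.
Suppose that $I$ is exceptional. Then
\[ (xu)\cdot(yv)=(xv)\cdot(yu)\qquad(x,y\in U,\ u,v\in V) \]
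holds in the polynomial ring $\Sym_kW$.
By Lemma~\ref{lem:pairing} we can fix $x,u,v$ with $xu$ and $xv$ independent.

Let $y\in U$.
Unique factorization gives $yu=\lambda xu$ for some $\lambda\in k$.
Put $y'=y-\lambda x$.
For every $v'\in V$ we have $(xu)\cdot(y'v')=(xv')\cdot(y'u)=0$, so $y'V=0$.
Thus $yV\subseteq xV$ for all $y$, and $xV=W$.
This contradicts Lemma~\ref{lem:pairing}.
\end{proof}

\begin{example}\label{ex:two}
The hypothesis can be met for every $r\geq2$.
Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $A^r$.
Let $\cO$ be a product of $r(r+1)$ copies of $A$, indexed by the list of vectors $\pm\epsilon_i$ and $\pm(\epsilon_i+\epsilon_j)$ with $i<j$.
Evaluating linear forms on this list gives a direct summand $E\subseteq\cO$ of rank $r$.
It satisfies $E\cO=\cO$, and it lies in the submodule $H$ of elements of trace zero.
A quadratic form is determined by its values on the list, so $E^2$ is a direct summand of rank $\binom{r+1}2$.

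Let $E'$ be the orthogonal complement of $E$.
Modulo $\pi$, the orthogonal complement of $EE'$ is the multiplicator ring of $E/\pi E$.
This ring consists of scalars, because an endomorphism having all the $\epsilon_i$ and $\epsilon_i+\epsilon_j$ as eigenvectors is scalar.
Hence $EE'=H$.

Now $R=A+\pi E'+\pi^2\cO$ is a local order with $\frm\subseteq\pi\cO$, and
\[ \pi^2R^t=E+\pi H+\pi^2\cO=RE. \]
Reducing $RE$ and $RE^2$ modulo $\pi\cO$ shows that $g_R(\omega)=r$ and $g_R(\omega^2)=\binom{r+1}2$.
\end{example}

In the opposite direction, from type $4$ onwards the set $\Wk_S(S)$ can contain a copy of the set of all ideals of a Gorenstein Artinian ring.

\begin{thm}\label{thm:wild}
Let $r\geq4$. Let $D$ be a Gorenstein $Z$-order, let $c\in Z$ be a non-zero non-unit, and put $B=D/cD$.
Let $\cO$ be the product of $r+1$ copies of $D$, and let $S=D+c\cO$, with $D$ embedded diagonally.
Then $\type(S)=r$, and there is an injection $\frb\mapsto I_\frb$ from the set of ideals of $B$ to $\Wk_S(S)$ such that
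\[ I_\frb/(c\cO) I_\frb\simeq B^{r-2}\oplus\frb. \]
In particular, among orders of type $r$, the local number of generators of a fractional ideal with multiplicator ring the order itself is unbounded.
\end{thm}
\begin{proof}
Let $e_1,\dots,e_{r+1}$ be the idempotents of the factors of $\cO$.
Let $H$ be the $D$-module of vectors with sum zero, and put $\Omega=H+c\cO$.
From the definition of the trace dual we get $S^t=c^{-1}D^t\Omega$.
Since $D^t$ is an invertible $D$-ideal, $\Omega$ is weakly equivalent to $S^t$, and so $(\Omega:\Omega)=S$.
We have $\Omega=SH$, which is generated by $r$ elements, and $\Omega/c\cO\simeq B^r$ over $S/c\cO=B$.
Hence $\type(S)=r$.

With $j$ running over $6,\dots,r+1$, put
\begin{gather*}
x=e_1+e_2+e_5,\qquad y=e_3+e_4+e_5,\qquad z_j=e_j+e_5,\qquad w=e_1-e_3,\\
u=e_1+e_3-e_5+\textstyle\sum_je_j,\qquad v=e_2+e_4-e_5+\textstyle\sum_je_j.
\end{gather*}
The products $xu$, $xv$, $yu$, $yv$ and $z_ju=z_jv$ are the elements $e_i-e_5$ with $i\neq5$, which form a basis of $H$.
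Moreover $wu=w\in H$ and $wv=0$.

For an ideal $\frb$ of $B$, with preimage $\tilde\frb$ in $D$, define the fractional $S$-ideals
\[ I_\frb=Dx+Dy+\sum_jDz_j+\tilde\frb w+c\cO,\qquad J=Du+Dv+c\cO. \]
Both generate the unit ideal of $\cO$.
So $I_\frb J=\Omega$, which implies $(I_\frb:I_\frb)=S$.

The vectors $x,y,z_j,w$ are part of a $D$-basis of $\cO$, and $(c\cO)I_\frb=c\cO$.
This gives the stated description of $I_\frb/(c\cO)I_\frb$.
That module has finite length, so its isomorphism class depends only on the weak equivalence class of $I_\frb$.
By the Krull-Schmidt theorem it determines $\frb$ as a module, and hence the annihilator of $\frb$.
As $B$ is Artinian and Gorenstein, the annihilator determines the ideal $\frb$.

For the last assertion, fix $n\geq2$ and a prime $p$ of $Z$.
Take distinct $a_1,\dots,a_n\in p$ and a non-zero $c\in p^n$, and let $D=Z[X]/\prod_i(X-a_i)$.
Let $\mathfrak q$ be the maximal ideal of $B$ generated by $p$ and $X$.
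Both $c$ and $\prod_i(X-a_i)$ lie in $(p,X)^n$, so $\mathfrak q^{n-1}/\mathfrak q^n$ has dimension $n$.
Thus for $\frb=\mathfrak q^{n-1}$ the ideal $I_\frb$ needs at least $n$ generators at the corresponding prime of $S$.
\end{proof}

\section{Comparison with earlier results}\label{sec:comparison}
\subsection{Closed ideals and faithful modules}
If $I$ is closed, then $I/\pi I$ is a faithful $R/\pi R$-module of the same length as the ring.
Brennan and Vasconcelos \cite{BV} studied closed ideals through such faithful modules.
Gulliksen \cite{Gul} proved that over an Artinian local ring with socle of dimension at most $3$, no faithful module is shorter than the ring.
Together with Bergman's inequality for minimal faithful modules \cite{Ber}, this gives $g_R(I)+g_R(I^t)\leq4$ in type $3$.
So we claim no novelty for the first sentence of Proposition~\ref{prop:normal}, whose length count is modelled on Gulliksen's.

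The contribution of Section~\ref{sec:type3} is to determine which exceptional ideals exist and when two of them are isomorphic.
The idea of attaching rank one modules to determinantal representations is classical in projective geometry; see \cite{Bea}.
The self-dual classes in Theorem~\ref{thm:type3} are square roots of the canonical ideal, a notion studied in \cite{GGHV}.

\subsection{Numerical semigroups}
Chen, Kaplan, Lawson, O'Neill and Singhal \cite{CKLOS} count the numerical sets with a given atom monoid, that is, the classes of monomial closed ideals of a numerical semigroup ring.
They show that there are $2$, $3$ or $4$ of them in type $3$.
They also show that the number is unbounded in type $4$, and that it can be $2$ in any type $r\geq2$.
Their results concern monomial ideals only.
By Example~\ref{ex:unram}, when all ideals are counted the number of classes is already unbounded in type $3$.

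\subsection{Quartic rings}
The polynomial $\Delta$, the content and the pencil $P$ come from \cite{Bha}, where they are used to parametrize quartic rings and their cubic resolvents.
Theorem~\ref{thm:quartic} shows that they also determine the number of closed ideal classes at the primes of type $3$.
In degree $3$, the authors of \cite{CHL} go on to enumerate all overorders, and so compute the total number of weak equivalence classes.
We do not carry out that enumeration in degree $4$.

\end{document}
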